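\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Reconstruction of Reflection Positive Processes\\ on a Cantor Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reflection positive process determines a Hilbert space, a contraction semigroup and a commutative algebra of time zero observables. The reconstruction theorem of Jorgensen, Neeb and \'Olafsson recovers the process from these data when time runs through a symmetric Lie group with a total subsemigroup. In this note we give an elementary proof. We assign one $\{0,1\}$-valued variable to each pair of a time and a projection, and write down the joint distributions. No relations among the variables are imposed; reflection positivity recovers the algebra afterwards. One construction covers both the general and the $\sigma$-finite standard case, and gives uniqueness in both.

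\smallskip\noindent
\emph{Mathematics Subject Classification:} 22E45; 60G10; 81S40
\end{abstract}

\section{Introduction}

Osterwalder and Schrader \cite{OS73} introduced reflection positivity to extract a Hilbert space and a Hamiltonian from euclidean correlation functions. For a stationary process on the real line, their procedure yields a contraction semigroup together with a commutative von Neumann algebra. The way back was found by Klein and Landau for Markov processes \cite{KL75}, and by Klein in general \cite{Kl78a,Kl78b}.

Jorgensen, Neeb and \'Olafsson \cite{JNO16} extended these results from $(\mathbb R,\mathbb R_+,-\mathrm{id})$ to triples $(G,S,\tau)$, where $G$ is a Lie group with an involution $\tau$ and $S$ is a subsemigroup with $G=S\cup S^{-1}$. Their \emph{reconstruction theorem} has two parts. Positive semigroup structures come from reflection positive probability spaces \cite[Theorem~3.18]{JNO16}. Standard positive semigroup structures, whose measure may be infinite, come from essentially unique reflection positive measure spaces \cite[Theorem~3.22]{JNO16}. The monograph \cite[Theorem~9.3.3]{NO18} refers to \cite{JNO16} for the proof, and we know of no other proof in this generality.

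That proof follows Klein. It writes the algebra $\cA$ as $C(Q_0)$ by Gelfand's theorem and defines a linear functional on a subalgebra of $C(Q_0^G)$. The functional has to be shown well defined and positive, after which the Stone--Weierstrass and Riesz--Markov theorems produce a measure. The standard case takes a second construction, based on \cite[Lemma~1.9]{KL75} and a decomposition of the measure into finite pieces.

These steps can be omitted if one does not build $\cA$ into the sample space. We take the cube $\{0,1\}^{G\times\cP}$, where $\cP$ is a set of projections of $\cA$ that serves only as a set of labels. The coordinate $X_{g,e}$ records whether the event $e$ occurs at time $g$. A joint distribution is now a finite list of numbers. They are non-negative by hypothesis and consistent because $e+(1-e)=1$. As the numbers are only added, the value $\infty$ does no harm. The algebra returns at the end: the operators $X_{\1,e}\oplus e$ generate the graph of the required isomorphism.

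The formula for the correlations and the computation behind reflection positivity are those of \cite{KL75,Kl78a}, and the commutation that handles simultaneous times is from \cite{JNO16}. Two-valued coordinates indexed by events go back to Stone \cite{St36}, and the compactness argument is the one in Kolmogorov's extension theorem. Versions of that theorem without a state space originate with Segal \cite{Se54}. Our contribution is the use of the unconstrained cube in this problem, together with the recovery of $\cA$ from it.

Section~\ref{sec:2} contains the definitions and the textbook facts that we use. In Section~\ref{sec:3} we construct the measure and prove existence (Theorem~\ref{thm:ex}) and uniqueness (Theorem~\ref{thm:un}). We check every axiom, including the continuity of the action and the invariance of the time zero $\sigma$-algebra, which the proofs in \cite{JNO16} leave implicit. No result of \cite{JNO16,Kl78a,KL75} is assumed.

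\section{Measure spaces and positive semigroup structures}\label{sec:2}

In this section we fix the terminology, which is that of \cite[Section~3]{JNO16}.

Throughout, $G$ is a topological group, for instance a Lie group, and $\tau$ is an involutive automorphism of $G$. The subsemigroup $S$ is stable under $s\mapsto s^\sharp:=\tau(s)^{-1}$ and satisfies $G=S\cup S^{-1}$. Thus $\1\in S$, $\tau(S)=S^{-1}$, and $H(S):=S\cap S^{-1}$ is a subgroup. We write $g\prec h$ if $g^{-1}h\in S$. This is a left invariant total preorder, which $\tau$ reverses. Representations of $S$ map $\1$ to the identity operator.

\begin{Definition}\label{def:ms}
A \emph{$(G,S,\tau)$-measure space} consists of a measure space $(Q,\Sigma,\mu)$, a $\sigma$-algebra $\Sigma_0\subseteq\Sigma$, an action $U$ of $G$ on $L^\infty(Q,\Sigma,\mu)$ by measure preserving automorphisms, and a measure preserving involutive automorphism $\theta$ of this algebra, subject to the conditions below. Here $\sigma$-algebras are taken modulo null sets, $\Sigma_\pm$ is generated by the $U_g\Sigma_0$ with $g\in S^{\pm1}$, and $E_0,E_\pm$ are the conditional expectations onto $\cE_0:=L^2(\Sigma_0)$ and $\cE_\pm:=L^2(\Sigma_\pm)$.
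\begin{itemize}\itemsep=0pt
\item[(M1)] $\theta U_g\theta=U_{\tau(g)}$, $\theta E_0\theta=E_0$, and the $U_g\Sigma_0$, $g\in G$, generate $\Sigma$.
\item[(M2)] $\la\theta F,F\ra\geq0$ for $F\in\cE_+$.
\item[(M3)] $U_h\Sigma_0=\Sigma_0$ for $h\in H(S)$.
\item[(M4)] $U_gF\to F$ in measure as $g\to\1$, for $F\in L^1\cap L^\infty$.
\end{itemize}
The space is \emph{Markov} if $E_+E_-=E_+E_0E_-$.
\end{Definition}

By (M1) and (M2), $\theta$ restricts to a positive involution of $\cE_0$. Hence it fixes $\cE_0$ pointwise.

\begin{Definition}\label{def:ps}
(a) A \emph{positive semigroup structure} $(\cH,P,\cA,\Omega)$ consists of a strongly continuous representation $P$ of $S$ by contractions on a Hilbert space $\cH$ with $P_s^*=P_{s^\sharp}$, a commutative von Neumann algebra $\cA$ on $\cH$ normalized by the $P_h$, $h\in H(S)$, and a unit vector $\Omega$ fixed by all $P_s$. The vector $\Omega$ is required to be cyclic for the algebra generated by $\cA$ and the $P_s$, and
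\[
\la A_1P_{s_1}A_2\cdots P_{s_{n-1}}A_n\Omega,\Omega\ra\geq0\qquad\text{for}\quad 0\leq A_k\in\cA,\quad s_k\in S.
\]

(b) A \emph{standard positive semigroup structure} consists of a $\sigma$-finite measure space $(M,\nu)$ and a representation $P$ of $S$ on $L^\infty(M,\nu)$ by positivity preserving operators with $P_s1=1$ and
\[
\int_M P_s(x)\,y\,d\nu=\int_M x\,P_{s^\sharp}(y)\,d\nu\qquad\text{for}\quad x,y\geq0,
\]
such that $s\mapsto P_s(x)$ is continuous in measure for $x\in L^1\cap L^\infty$.
\end{Definition}

We refer to these as cases (a) and (b). In case (b) we put $\cH:=L^2(M,\nu)$, $\cA:=L^\infty(M,\nu)$ and $\Omega:=1$. Since $\Omega$ need not lie in $\cH$, we also write $\la x,y\ra:=\int xy\,d\nu\in[0,\infty]$ for bounded $x,y\geq0$. The rules
\begin{equation}\label{eq:rules}
P_s\Omega=\Omega\qquad\text{and}\qquad\la P_sx,y\ra=\la x,P_{s^\sharp}y\ra
\end{equation}
then hold in both cases.

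\begin{Lemma}\label{lem:common}
In both cases, each $P_s$ defines a contraction of $\cH$. If $h\in H(S)$ and $e\in\cA$ is a projection, then $P_heP_h^{-1}$ is a projection in $\cA$.
\end{Lemma}

\begin{proof}
Only case (b) needs an argument. The first claim follows from the Schwarz inequality $|P_s(x)|^2\leq P_s(|x|^2)$ and from $\la P_s(|x|^2),1\ra=\la|x|^2,1\ra$. As $P_h$ and its inverse preserve positivity, $P_h$ preserves minima. Projections are characterized by $e\wedge(1-e)=0$, and $ex=e\wedge x$ for $0\leq x\leq1$. Hence $P_h(e)$ is a projection and $P_h(ex)=P_h(e)P_h(x)$.
\end{proof}

Let $\cP$ be the set of projections $e\in\cA$ with $e\Omega\in\cH$. It consists of all projections in case (a), and of the indicator functions of sets of finite measure in case (b). We fix a sequence $p_n\uparrow1$ in $\cP$, with $p_n=1$ in case (a). In both cases $\cP$ generates $\cA$ as a von Neumann algebra.

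\begin{Definition}\label{def:as}
A structure of either kind is \emph{associated} to a $(G,S,\tau)$-measure space if there are a bounded operator $q\colon\cE_+\to\cH$ with dense range and a $*$-isomorphism $j\colon\cA\to L^\infty(\Sigma_0)$ with $j(\cP)\subseteq\cE_0$ such that
\begin{equation}\label{eq:as}
\la qF,qF'\ra=\la\theta F,F'\ra,\qquad qU_sF=P_sqF,\qquad q(j(A)F)=AqF,\qquad q(j(e))=e\Omega
\end{equation}
for $F,F'\in\cE_+$, $s\in S$, $A\in\cA$ and $e\in\cP$.
\end{Definition}

This spells out the notion used in \cite[Section~3.3]{JNO16}. The first relation identifies $\cH$ with the Osterwalder--Schrader Hilbert space of $(\cE_+,\theta)$. The next two identify the induced semigroup and algebra. The last one means $q1=\Omega$ in case (a). In case (b) it means that $j$ is measure preserving and that $q$ restricts to the resulting identification $\cE_0\cong L^2(M,\nu)$.

We shall use three textbook facts.
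\begin{itemize}\itemsep=0pt
\item[(F1)] (Carath\'eodory, \cite[Section~1.4]{Fo99}) If $\mu_0$ is a countably additive $[0,\infty]$-valued function on an algebra of sets with $\mu_0(\varnothing)=0$, then its outer measure restricts to a measure on the generated $\sigma$-algebra which extends $\mu_0$.
\item[(F2)] (Dynkin) Two finite complex measures that agree on an intersection stable family containing the whole space agree on the $\sigma$-algebra it generates.
\item[(F3)] (\cite[Part~I, Chapter~2]{Di81}) If a von Neumann algebra is generated by a set of projections, then its restriction to a closed invariant subspace is the von Neumann algebra generated by the restricted projections.
\end{itemize}

\section{Reconstruction on the cube}\label{sec:3}

In this section we fix a structure as in Definition~\ref{def:ps} and treat cases (a) and (b) together.

\subsection{Time ordered products}

A \emph{word} is a finite set $w$ of \emph{letters} $(g,e)$, where the \emph{time} $g$ lies in $G$ and $e$ is any projection in $\cA$. The group $G$ and the involution $\tau$ act on words through the times. Since $\prec$ is total, we can list the letters of $w$, with repetitions allowed, as $(g_1,e_1),\dots,(g_n,e_n)$ with $g_1\prec\dots\prec g_n$. We put
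\[
T:=e_1P_{g_1^{-1}g_2}e_2\cdots P_{g_{n-1}^{-1}g_n}e_n,\qquad m(w):=\la T\Omega,\Omega\ra\in[0,\infty],\qquad v(w):=P_{g_1}T\Omega,
\]
where $v(w)$ is defined only if all times lie in $S$. For the empty word, $m=\la\Omega,\Omega\ra$ and $v=\Omega$.

\begin{Lemma}\label{lem:words}
Neither $m(w)$ nor $v(w)$ depends on the listing, and the following hold:
\begin{itemize}\itemsep=0pt
\item[\rm(i)] $m(w)=m(w\cup\{(g,e)\})+m(w\cup\{(g,1-e)\})$.
\item[\rm(ii)] $m(gw)=m(w)=m(\tau w)$.
\item[\rm(iii)] If $s\in S$ and the times of $w$ and $w'$ lie in $S$, then
\[
m(\tau w\cup w')=\la v(w),v(w')\ra,\qquad v(sw)=P_sv(w),\qquad v(w\cup\{(\1,e)\})=e\,v(w).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
By the semigroup law and \eqref{eq:rules}, inserting a letter $(g,1)$ at an admissible place changes neither expression (for $v$ we take $g\in S$). The letters with times in one coset $gH(S)$ form a consecutive block $(gh_1,e_1),\dots,(gh_k,e_k)$, and the order of the blocks is forced. With $(g,1)$ inserted at both ends, this block contributes the factor
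\[
(P_{h_1}e_1P_{h_1}^{-1})\cdots(P_{h_k}e_kP_{h_k}^{-1}).
\]
This is a product of commuting projections, so order and repetitions do not matter.

For (i), insert the two letters at the same place and use $e+(1-e)=1$. Translating $w$ does not change $T$. Reflecting $w$ replaces $T$ by its adjoint in the sense of \eqref{eq:rules}, because $\tau$ reverses the order and $(g^{-1}h)^\sharp=\tau(h)^{-1}\tau(g)$. As $m(w)\in[0,\infty]$, this proves (ii). For the first formula in (iii), list $\tau w$, then $(\1,1)$, then $w'$, and move the factors preceding $(\1,1)$ to the other side of the pairing. The other two formulas are immediate.
\end{proof}

\subsection{The measure}

Let $I:=G\times\cP$ and $Q:=\{0,1\}^I$. Let $\Sigma$ be generated by the coordinate functions $X_{g,e}$, and $\Sigma_0$ by the $X_{\1,e}$. We let $G$ and $\theta$ act by permuting the coordinates:
\[
U_gX_{k,e}=X_{gk,e},\qquad\theta X_{k,e}=X_{\tau(k),e}.
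\]
Write $W$ for the set of non-empty finite subsets of $I$, and $W_+$ for those with times in $S$. We put
\[
X_w:=\prod_{i\in w}X_i\qquad\text{and}\qquad Z:=\bigcup_n\{X_{\1,p_n}=1\}.
\]
The set $Z$ serves only to make the measure $\sigma$-finite in case (b).

\begin{Proposition}\label{prop:mu}
There is a unique measure $\mu$ on $(Q,\Sigma)$ with $\mu(Q\setminus Z)=0$ and
\begin{equation}\label{eq:mom}
\int_QX_w\,d\mu=m(w)\qquad\text{for}\quad w\in W.
\end{equation}
It is $\sigma$-finite on $\Sigma_0$ and invariant under $G$ and $\theta$. The $X_w$ with $w\in W$, resp., $w\in W_+$, span a dense subspace of $L^2(\Sigma)$, resp., $\cE_+$.
\end{Proposition}

\begin{proof}
For finite sets $K\subseteq J\subseteq I$, give the set $\{X_i=1\text{ for }i\in K,\ X_i=0\text{ for }i\in J\setminus K\}$ the mass
\[
m\big(K\cup\{(g,1-e)\colon(g,e)\in J\setminus K\}\big).
\]
By Lemma~\ref{lem:words}(i), adding an element to $J$ splits each mass into two. We thus obtain a finitely additive function on the algebra of sets that depend on finitely many coordinates. These sets are compact and open, so none is a disjoint union of infinitely many non-empty ones. Hence (F1) yields a measure $\bar\mu$ on $\Sigma$. Being given by the outer measure, it inherits the symmetries in Lemma~\ref{lem:words}(ii).

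For $s\in S$ and $e\in\cP$ we have
\[
\bar\mu(\{X_{s,e}=1\}\setminus Z)\leq\la P_se\Omega,(1-p_n)\Omega\ra\longrightarrow0.
\]
Indeed, $p_n=1$ in case (a), and $P_s(e)$ is integrable in case (b). Since $\theta$ fixes $Z$ and $G=S\cup\tau(S)$, every set $\{X_i=1\}$ lies in $Z$ up to a null set. So does every translate of $Z$, and therefore $Z$ is $G$-invariant up to null sets. It follows that $\mu(B):=\bar\mu(B\cap Z)$ is invariant and satisfies \eqref{eq:mom}. As $\int X_{g,e}\,d\mu=\|e\Omega\|^2<\infty$, it is $\sigma$-finite on $\Sigma_0$, and all $X_w$ are square integrable.

The sets $\{X_w=1\}$, together with $Q$, form an intersection stable generator of $\Sigma$. By (F2), \eqref{eq:mom} determines the finite measures $X_{\1,p_n}\,d\mu$, and hence $\mu$. Likewise, if $F\in L^2(\Sigma)$ is orthogonal to all $X_w$, then the measures $FX_{\1,p_n}\,d\mu$ vanish, so $F=0$. The same argument applies to $\Sigma_+$.
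\end{proof}

\subsection{Existence and uniqueness}

\begin{Theorem}[Reconstruction Theorem]\label{thm:ex}
Let $G=S\cup S^{-1}$. Every positive semigroup structure is associated to a $(G,S,\tau)$-probability space, and every standard positive semigroup structure is associated to a $\sigma$-finite $(G,S,\tau)$-measure space.
\end{Theorem}

\begin{proof}
We take the cube with the measure $\mu$. Condition (M1) holds by construction, and $\theta$ fixes $\cE_0$ pointwise. In case (a), $\mu(Q)=\mu(X_{\1,1}=1)=1$.

\emph{The map $q$.} By \eqref{eq:mom} and Lemma~\ref{lem:words}(iii), $\la\theta X_w,X_{w'}\ra=\la v(w),v(w')\ra$ for $w,w'\in W_+$, and these vectors lie in $\cH$. For a finite sum $F=\sum c_wX_w$ over $W_+$, this gives
\[
\Big\|\sum c_wv(w)\Big\|^2=\la\theta F,F\ra\leq\|F\|^2.
\]
So $qX_w:=v(w)$ defines a contraction $q\colon\cE_+\to\cH$ with $\la qF,qF'\ra=\la\theta F,F'\ra$. In particular, (M2) holds and $q$ is isometric on $\cE_0$. Lemma~\ref{lem:words}(iii) also gives
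\[
qU_sF=P_sqF,\qquad q(X_{\1,e}F)=e\,qF,\qquad qX_{\1,e}=e\Omega\qquad\text{for}\quad s\in S,\ e\in\cP.
\]
The closure of the range of $q$ thus contains $\cP\Omega$ and is invariant under $\cA$ and the $P_s$. In both cases it is all of $\cH$.

\emph{The isomorphism $j$.} Let $\cN$ be the von Neumann algebra on $\cE_+\oplus\cH$ generated by the projections $X_{\1,e}\oplus e$, $e\in\cP$, where functions act by multiplication. By (F3), its restrictions to the two summands are $L^\infty(\Sigma_0)$ and $\cA$. Every $f\oplus A\in\cN$ satisfies
\[
q(fF)=AqF\qquad\text{for}\quad F\in\cE_+,
\]
since this relation passes from the generators to linear combinations, products and weak limits. If $f=0$, then $A=0$, because $q$ has dense range. If $A=0$, then $fX_{\1,p_n}=0$ for all $n$, because $q$ is injective on $\cE_0$; hence $f=0$. Therefore $\cN$ is the graph of a $*$-isomorphism $j\colon\cA\to L^\infty(\Sigma_0)$ with $j(e)=X_{\1,e}$, and \eqref{eq:as} holds.

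\emph{The remaining axioms.} Both follow from the two-point formula
\begin{equation}\label{eq:two}
\|X_{s,e}-X_{\1,e'}\|^2=\|e\Omega\|^2+\|e'\Omega\|^2-2\la P_se\Omega,e'\Omega\ra\qquad\text{for}\quad s\in S,\ e,e'\in\cP.
\end{equation}
If $s\in H(S)$, then $P_s$ is isometric, and $e':=P_seP_s^{-1}$ satisfies $e'\Omega=P_se\Omega$. So $e'\in\cP$ and \eqref{eq:two} vanishes, which proves (M3).

For $e'=e$, \eqref{eq:two} tends to $0$ as $s\to\1$ in $S$. In case (a) this is strong continuity. In case (b) it is bounded convergence in measure on the set $\{e=1\}$, which has finite measure. Since $\|U_gF-F\|=\|U_{g^{-1}}F-F\|$ and $G=S\cup S^{-1}$, we get $U_gX_{\1,e}\to X_{\1,e}$ in $L^2$ as $g\to\1$ in $G$. Replacing $g$ by $k^{-1}gk$ gives the same for $X_{k,e}$, and the estimate $|U_gX_w-X_w|\leq\sum_{i\in w}|U_gX_i-X_i|$ gives it for $X_w$. By density, $U$ is strongly continuous on $L^2(\Sigma)$, and (M4) follows from Chebyshev's inequality.
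\end{proof}

\begin{Theorem}[Uniqueness]\label{thm:un}
In both cases, the $(G,S,\tau)$-measure space to which the structure is associated is unique up to a measure preserving isomorphism of the $L^\infty$-algebras that intertwines $U$, $\theta$ and $j$. In the standard case it is Markov.
\end{Theorem}

\begin{proof}
Let primes refer to a second such space. The indicator functions $Y_{g,e}:=U'_gj'(e)$, $(g,e)\in I$, define, after a choice of representatives, a measurable map $Y\colon Q'\to Q$. Put $Y_w:=X_w\circ Y$. For an ordered listing of $w\in W_+$ we have
\[
Y_w=U'_{g_1}\Big(j'(e_1)\,U'_{g_1^{-1}g_2}\big(j'(e_2)\cdots U'_{g_{n-1}^{-1}g_n}j'(e_n)\big)\Big),
\]
so $q'Y_w=v(w)$ by \eqref{eq:as}. If $w$ also contains a letter $(\1,e)$, then
\[
\int Y_w\,d\mu'=\la\theta'Y_{\1,e},Y_w\ra=\la e\Omega,v(w)\ra=m(w).
\]
Every $w\in W$ has a translate of this form, so $Y_*\mu'$ satisfies \eqref{eq:mom}. It vanishes outside $Z$ because $j'(p_n)\uparrow1$. By Proposition~\ref{prop:mu}, $Y_*\mu'=\mu$. Thus $F\mapsto F\circ Y$ is a measure preserving embedding $L^\infty(\Sigma)\to L^\infty(\Sigma')$. It is onto, because $j'(\cP)$ generates $\Sigma_0'$ and hence the $Y_i$ generate $\Sigma'$. It intertwines $U$, $\theta$, $j$ with $U'$, $\theta'$, $j'$, because it does so on the generating projections.

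In case (b), $q(\cE_0)$ is closed and contains $\cP\Omega$, so it equals $\cH$. For $F\in\cE_+$ and $f\in\cE_0$ we have $\la qf,qF\ra=\la f,F\ra=\la qf,qE_0F\ra$, whence $qF=qE_0F$. It follows that $\la\theta F,F'\ra=\la E_0F,E_0F'\ra=\la E_0\theta F,F'\ra$ for $F,F'\in\cE_+$. As $\cE_-=\theta\cE_+$, this is the Markov property.
\end{proof}

\begin{Remark}
The relations of $\cA$, which we did not impose on $Q$, are enforced by the measure. For example, if $e\leq e'$ in $\cP$, then
\[
\mu(X_{g,e}=1,\ X_{g,e'}=0)=\|e(1-e')\Omega\|^2=0.
\]
Each relation may have its own exceptional null set. This is harmless, because Definitions~\ref{def:ms} and~\ref{def:as} involve only classes of functions, and it explains why the spectrum of $\cA$ is not needed.
\end{Remark}

\end{document}
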